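\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\vH}{\mathcal H}
\newcommand{\vD}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title[A short proof of the radiation condition bounds]
{A short proof of the radiation condition bounds on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the radiation condition bounds of Ito and Skibsted
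for the Schr\"odinger operator on a manifold with an escape function. The two
theorems on which these bounds rest, Rellich's theorem and the Besov bound
for the resolvent, are proved as well, all under the original hypotheses.
Everything is read off from one identity containing a free weight and a free
complex phase. A bounded Carleman weight with logarithmic slope gives
Rellich's theorem in a single step, with no a priori decay estimate for
eigenfunctions, and the same inequality yields the Besov bound. A pure power
weight gives the radiation condition bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a connected Riemannian manifold $(M,g)$ of dimension $d\ge1$, possibly
incomplete, consider the Schr\"odinger operator
\[
H=H_0+V;\quad H_0=-\tfrac12\Delta,
\]
acting in $\vH=L^2(M)$ with the Dirichlet boundary condition and a bounded
real potential. For a class of manifolds including Euclidean and hyperbolic
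ends, and exteriors of certain unbounded non-smooth obstacles, Ito and
Skibsted \cite{IS} proved three theorems, each depending on the previous one:
Rellich's theorem, a Besov bound for the resolvent, and the radiation
condition bounds. The purpose of this paper is to simplify the proof of the
whole chain.

The commutator method of \cite{IS} has since been adapted to many models, see
the account in \cite{It}. A simplified exposition for $\R^d$, allowing weaker
decay of the potential, was given by Larsen \cite{La}. There, and in the
recent paper \cite{IT}, Rellich's theorem is still reached in two stages: an
eigenfunction is shown to decay super-exponentially, and such decay is then
excluded. We replace both stages by one inequality, which also serves for the
Besov bound. Our weight is related to those of Cardoso--Vodev \cite{CV} and
Datchev \cite{Da}. A closer comparison is made in
Subsection~\ref{subsec:discussion}.

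No result of \cite{IS} is used. Beyond basic functional analysis and interior
elliptic regularity we quote only the unique continuation theorem.

\subsection{Setting and results}

\subsubsection{Basic setting}

All the conditions below are those of \cite{IS}, in shorter notation.

\begin{cond}\label{cond:1}
There is $r\in C^\infty(M)$ with $r(M)=[1,\infty)$ such that the flow of
$\omega=\operatorname{grad}r$ is defined on all of $M$ for all $t\ge0$.
Moreover $|\dd r|\ge c$ on $\{r>r_0/2\}$ for some $c>0$ and $r_0\ge2$.
\end{cond}

We write $\omega f$ for the derivative of $f$ along $\omega$, and identify
$TM$ with $T^*M$. Fix a non-increasing $\chi\in C^\infty(\R)$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. With $\eta=1-\chi(2r/r_0)$ put
\begin{gather*}
G=|\dd r|^2,\quad \kappa=\tfrac12\Delta r,\quad
D=\omega+\kappa,\quad A=-\ii D,\\
\ell=g-\eta G^{-1}\dd r\otimes\dd r,\quad
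h_0=\nabla^2r-\tfrac12\eta G^{-2}(\omega G)\,\dd r\otimes\dd r,\\
q=V+\tfrac12\eta G^{-1}(\kappa^2+\omega\kappa).
\end{gather*}
Let $E_R=\{r>R\}$ and $B_R=\{r<R\}$. On $E=E_{r_0}$ we have $\eta=1$, and
there $\ell$ is the orthogonal projection onto the complement of $\dd r$.

\begin{cond}\label{cond:2}
For some $\sigma,\tau,C_0,C>0$ one has on $M$
\begin{gather*}
h_0\ge\tfrac12\sigma r^{-1}G\ell-C_0r^{-1-\tau}g,\\
G\le C,\quad \kappa\le C,\quad
|\omega G|+|\ell\,\dd\kappa|\le Cr^{-1-\tau/2}.
\end{gather*}
\end{cond}

\begin{cond}\label{cond:3}
$V\in L^\infty(M)$ is real, and $q=q_1+q_2$ with real
$q_1\in C^1(M)\cap L^\infty(M)$ and $q_2\in L^\infty(M)$ satisfying, for some
$\rho',C>0$,
\[
\omega q_1\le Cr^{-1-\rho'},\quad |q_2|\le Cr^{-1-\rho'}.
\]
\end{cond}

We set $\lambda_0=\limsup_{r\to\infty}q_1$ and
\begin{equation}\label{eq:h}
h=h_0+2C_0r^{-1-\tau}g\ge\tfrac12\sigma r^{-1}G\ell+C_0r^{-1-\tau}g.
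\end{equation}
For a symmetric tensor $t$ and functions $f,u$ we use the \emph{pointwise}
notation
\[
t(\dd f,\dd u)=t^{ij}(\partial_if)(\partial_ju),\quad
t[u]=t(\dd\bar u,\dd u),\quad
|u|_1=\bigl(|u|^2+|\dd u|^2\bigr)^{1/2}.
\]
Integrals refer to the Riemannian measure, and $\|\cdot\|$ is the norm of
$\vH$. The space $\vH^1$ is the closure of $\Cc(M)$ in the norm
$\||u|_1\|$, and $\vD(H)=\{u\in\vH^1\mid\Delta u\in\vH\}$.

Let $R_\nu=2^\nu$, let $F_\nu$ be the characteristic function of
$\{R_\nu\le r<R_{\nu+1}\}$, and set
\[
\chi_n=\chi(r/R_n),\quad\bar\chi_n=1-\chi_n,\quad
\chi_{m,n}=\bar\chi_m\chi_n.
\]
We denote by $\mathcal N$ the space of all $\phi$ with $\chi_n\phi\in\vH^1$
for every $n\ge0$. The Besov spaces $B$ and $B^*$ are given by the norms
\[
\|\psi\|_B=\sum_{\nu\ge0}R_\nu^{1/2}\|F_\nu\psi\|,\quad
\|\phi\|_{B^*}=\sup_{\nu\ge0}R_\nu^{-1/2}\|F_\nu\phi\|.
\]
The closure $B_0^*$ of $\Cc(M)$ in $B^*$ consists of those $\phi\in B^*$ for
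which $R_\nu^{-1/2}\|F_\nu\phi\|\to0$. With $\vH_s=r^{-s}\vH$ there are
continuous inclusions
\begin{equation}\label{eq:incl}
\vH_s\subseteq B\subseteq\vH_{1/2}\subseteq\vH\subseteq\vH_{-1/2}
\subseteq B^*\subseteq\vH_{-s};\quad s>1/2.
\end{equation}

\subsubsection{Rellich's theorem}

The first result is \cite[Theorem 1.4]{IS}.

\begin{thm}\label{thm:rellich}
Assume Conditions~\ref{cond:1}--\ref{cond:3}. Let $\lambda>\lambda_0$, and let
$\phi\in L^2_{\mathrm{loc}}(M)$ be a distributional solution of
$(H-\lambda)\phi=0$ with $\bar\chi_m\phi\in\mathcal N\cap B_0^*$ for all large
$m$. Then $\phi=0$.
\end{thm}

\subsubsection{Besov bound and radiation condition}

Let $R(z)=(H-z)^{-1}$, let $P_H$ be the spectral measure of $H$, and put
$I_\pm=\{\lambda\pm\ii\Gamma\mid\lambda\in I,\ 0<\Gamma<1\}$.

\begin{cond}\label{cond:4}
Conditions~\ref{cond:1}--\ref{cond:3} hold, and
$\mathcal I\subseteq(\lambda_0,\infty)$ is an open set such that
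$\chi_nP_H(I)$ is compact for every $n\ge0$ and every compact interval
$I\subseteq\mathcal I$.
\end{cond}

The second result is \cite[Theorem 1.7]{IS}, stated with the full gradient in
place of its radial component.

\begin{thm}\label{thm:besov}
Assume Condition~\ref{cond:4}. For each compact interval
$I\subseteq\mathcal I$ there is $C>0$ such that $\phi=R(z)\psi$ obeys
\[
\||\phi|_1\|_{B^*}+\Bigl(\int h[\phi]\Bigr)^{1/2}+\|H_0\phi\|_{B^*}
\le C\|\psi\|_B;\quad z\in I_\pm,\ \psi\in B.
\]
\end{thm}

\begin{cond}\label{cond:5}
Condition~\ref{cond:4} holds, and $q_1=q_{11}+q_{12}$, $q_2=q_{21}+q_{22}$
with bounded real functions, where $q_{11}\in C^2(M)$ and
$q_{12},q_{21}\in C^1(M)$. For some $\rho,C>0$
\begin{gather*}
|\ell\,\dd G|\le Cr^{-1-\tau/2},\\
|\omega q_{11}|^2+|\ell\,\dd q_{11}|+|\dd(\omega q_{11})|
+|\dd q_{12}|+|q_{22}|\le Cr^{-1-\rho/2},\\
|q_{21}|\le Cr^{-\rho},\quad|\omega q_{21}|\le Cr^{-1-\rho},\quad
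q_{21}\,\omega q_{11}\le Cr^{-1-\rho}.
\end{gather*}
\end{cond}

Let $r_\lambda\ge r_0$ be non-increasing in $\lambda>\lambda_0$ and such that
$2q_1\le\lambda+\lambda_0$ for $r\ge r_\lambda/2$. For
$z=\lambda\pm\ii\Gamma$ define, with the principal square root,
\[
a=a_z=\bigl(1-\chi(2r/r_\lambda)\bigr)
\Bigl[G^{1/2}\sqrt{2(z-q_1)}\mp\frac{\ii\,\omega q_{11}}{4(z-q_1)}\Bigr].
\]
It is bounded on $M$ uniformly in $z\in I_\pm$ for compact
$I\subseteq\mathcal I$. Put $\beta_c=\frac12\min\{\sigma,\tau,\rho\}$. The
main result is \cite[Theorem 1.10]{IS}.

\begin{thm}\label{thm:rad}
Assume Condition~\ref{cond:5}. For each compact interval
$I\subseteq\mathcal I$ and each $\beta\in[0,\beta_c)$ there is $C>0$ such that
$\phi=R(z)\psi$ obeys
\[
\|r^\beta(A\mp a)\phi\|_{B^*}+\Bigl(\int r^{2\beta}h[\phi]\Bigr)^{1/2}
\le C\|r^\beta\psi\|_B;\quad z\in I_\pm,\ \psi\in r^{-\beta}B.
\]
\end{thm}

For $\beta>0$ we obtain it in a slightly sharper form, with $\vH_{-1/2}$ and
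$\vH_{1/2}$ in place of $B^*$ and $B$, see \eqref{eq:sharp}. The H\"older
continuity of the resolvent, the bounds for real $z$ and the Sommerfeld
uniqueness result are corollaries of the three theorems as stated. Their
deduction in \cite[Subsection 5.2]{IS} is unchanged, and we do not repeat it.

Complex conjugation commutes with $H$, anticommutes with $A$ and takes $a_z$
to $a_{\bar z}$. Hence we treat only the upper sign.

\subsection{Discussion of the method}\label{subsec:discussion}

We compute once, for a general weight $w=w(r)$ and a general complex function
$b$, the form
\begin{equation}\label{eq:S}
S(u)=4\Re\langle w(D-b)u,(H-z)u\rangle.
\end{equation}
This is done only on the ends, where it takes three integrations by parts.
The result is then estimated pointwise, for two choices of $(w,b)$. These two
estimates replace the four operator inequalities
\cite[Lemmas 3.3, 3.5, 4.3 and 5.4]{IS} and the commutator formula
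\cite[Lemma 2.2]{IS}.

The main saving comes from the first choice, in which $w$ contains a factor
$\exp(2\int_1^r\mu)$ and $b=-G\mu$. For Rellich's theorem we need three
properties of the slope $\mu$. It should be integrable, so that the estimate
applies directly to a solution in $B_0^*$. Its derivative should be small
compared with $r^{-1}$, so that it is only an error term. Finally it should be
arbitrarily large on any given $r$-ball. Since $\int^\infty r^{-1}\,\dd r$
diverges these demands are compatible, and they are met by
\[
\mu=\epsilon\log(1+K^2/r^2);\quad\epsilon\text{ small and fixed},\ K\to\infty.
\]
The case $\epsilon=0$ is the estimate needed for the Besov bound. The second
choice is $w=r^{2\beta}$ and $b=\ii a$, without regularization.

Several ingredients are borrowed. The form \eqref{eq:S} and the factorization
\eqref{eq:factor} occur for $b=\ii a$ in \cite[Section 5]{IS}, as does the
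Riccati computation in Lemma~\ref{lem:phase}. Lemma~\ref{lem:boundary} uses
the convexity idea of \cite[Lemma 2.5]{IS}, but needs no theory of semigroup
generators. The contradiction argument of Section~\ref{sec:besov} follows
\cite{IS} and goes back to Eidus \cite{Ei}; our version needs no weighted
bounds for functions of $H$. Identities like \eqref{eq:identity} descend from
Kato's energy method \cite{Ka}. Carleman weights that are bounded at infinity
appear in high energy and semiclassical resolvent estimates \cite{CV,Da}, and
the positivity of $PW+\omega W$ in Section~\ref{sec:rellich} corresponds to
\cite[Lemma 2.1]{Da}. For Carleman estimates applied to embedded eigenvalues
see \cite{KT}. Power weights in radiation estimates are classical on $\R^d$
\cite{IkS,Is}. Our contribution is the logarithmic slope, and the use of a
real phase $b$ to bring all three theorems under one identity.

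\section{Commutator with weight and phase inside}\label{sec:identity}

From now on Conditions~\ref{cond:1}--\ref{cond:3} are assumed. The positive
constants $c$ and $C$ may change from line to line.

\subsection{Elementary bounds}

The tensor $h$ is non-negative with trace bounded above, so it is bounded.
Hence $\nabla^2r$, $\kappa$ and $\dd G=2\nabla^2r(\omega,\cdot)$ are bounded
on $M$. On $E$ also $\dd\kappa$ is bounded, by Condition~\ref{cond:2} and
since $\omega\kappa=2G(q-V)-\kappa^2$.

On $E$ regard $\ell=g^{-1}-G^{-1}\omega\otimes\omega$ as a contravariant
tensor. Its Lie derivative is
\begin{equation}\label{eq:lie}
\mathcal L_\omega\ell=-2\nabla^2r+G^{-2}(\omega G)\,\omega\otimes\omega=-2h_0.
\end{equation}
Applying $\mathcal L_\omega$ to $\ell(\dd r,\cdot)=0$ we find
$\ell(\dd G,\cdot)=2h_0(\dd r,\cdot)$. In particular $h_0[r]=0$, so that
$h[r]\le Cr^{-1-\tau}$. The Cauchy--Schwarz inequality for $h$ and
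\eqref{eq:h} then give
\begin{equation}\label{eq:dG}
|\ell(\dd G,\dd u)|^2\le Ch[r]h[u]+Cr^{-2-2\tau}|\dd u|^2
\le Cr^{-1-\tau}h[u]\quad\text{on }E.
\end{equation}

Since $\dd r$ and $\Delta r$ are bounded, we have the pointwise bound
\begin{equation}\label{eq:cut}
|[H,\chi_n]\phi|\le CR_n^{-1}F_n|\phi|_1.
\end{equation}
Thus $\chi_n$ preserves $\vD(H)$, and $\chi_n\phi\to\phi$ in the graph norm
for $\phi\in\vD(H)$. For such $\phi$, and $z$ in a bounded set, we also have
\begin{equation}\label{eq:energy}
\|F_n|\phi|_1\|\le C\sum_{|\nu-n|\le1}
\bigl(\|F_\nu\phi\|+\|F_\nu(H-z)\phi\|\bigr).
\end{equation}
This follows from
$\|\dd(\zeta\phi)\|^2=2\Re\langle\zeta^2\phi,H_0\phi\rangle+\|\phi\,\dd\zeta\|^2$
with $\zeta=\chi_{n-1,n+1}$, or with $\zeta=\chi_1$ if $n=0$.

\subsection{The identity}

Let $R\ge r_0$ and $z\in\mathbb C$, let $w>0$ be a smooth function of $r$, and
let $b\in C^1(E_R)$ be complex-valued. Primes denote derivatives in $r$. Put
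\begin{equation}\label{eq:PU}
P=Gw'/w+2\Re b,\quad
U=2(z-q)+\omega(b/G)+b^2/G-\kappa\,\omega(G^{-1}).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $W\in C^1(E_R)$ be real, let $u\in\Cc(E_R)$ and put $v=(D-b)u$. Then
$S(u)=\int w\,Q$, where
\begin{equation}\label{eq:identity}
\begin{split}
Q={}&\bigl(w'/w-2G^{-1}\Re b+G^{-2}\omega G\bigr)|v|^2
+2h_0[u]-P\ell[u]\\
&+(PW+\omega W)|u|^2
+2\Re\bigl\{\bar u\,\ell(\dd\kappa-\dd\bar b,\dd u)+(W-U)\bar vu\bigr\}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
With $Lu=-\operatorname{div}(\ell\,\dd u)$ we have
$-\Delta=-(D+\kappa)G^{-1}(D-\kappa)+L$ on $E$. For any $C^1$ function $f$
\[
(D+f)G^{-1}(D-f)=DG^{-1}D-\omega(f/G)-f^2/G.
\]
Comparing $f=\kappa$ with $f=b$ we obtain
\begin{equation}\label{eq:factor}
2(H-z)u=-(D+b)G^{-1}v+Lu-Uu.
\end{equation}
We pair each of the three terms with $2wv$. Note that $\omega w=Gw'$, and that
for real $f\in C^1$ and $y\in C^1_{\mathrm c}$
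\begin{equation}\label{eq:parts}
-2\Re\int f\bar y\,Dy=-\int f\operatorname{div}(|y|^2\omega)
=\int(\omega f)|y|^2.
\end{equation}
For the first term \eqref{eq:parts} with $f=wG$ and $y=G^{-1}v$ gives
\[
-2\Re\int w\bar v(D+b)G^{-1}v
=\int\bigl(w'+wG^{-2}\omega G-2wG^{-1}\Re b\bigr)|v|^2.
\]
For the second term \eqref{eq:lie} says that
$2\Re\ell(\dd(\omega\bar u),\dd u)=\omega(\ell[u])+2h_0[u]$. Since
$\ell\,\dd w=0$, it follows that
\begin{align*}
2\Re\int w\bar vLu&=2\Re\int w\,\ell(\dd\bar v,\dd u)\\
&=\int w\Bigl((\omega+2\kappa-2\Re b)\ell[u]+2h_0[u]
+2\Re\bigl\{\bar u\,\ell(\dd\kappa-\dd\bar b,\dd u)\bigr\}\Bigr),
\end{align*}
and here $\int w(\omega+2\kappa)\ell[u]=-\int Gw'\ell[u]$. In the third term
we write $-U=-W+(W-U)$, and \eqref{eq:parts} with $f=wW$ and $y=u$ gives
\[
-2\Re\int wW\bar vu=\int w(PW+\omega W)|u|^2.
\]
Adding the three contributions proves the lemma.
\end{proof}

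\subsection{The boundary contribution}

The next lemma carries lower bounds for $S$ from test functions over to
$\vD(H)$. It is the only place where the flow of $\omega$ is used.

\begin{lemma}\label{lem:boundary}
Suppose $b$ and $\dd b$ are bounded on $E_R$, and let $u\in\vD(H)$ be
supported in $r^{-1}(J)$ for a compact set $J\subseteq(R,\infty)$. Then there
are $u_j\in\Cc(E_R)$, supported in a common $r$-ball, such that $u_j\to u$ in
$\vH^1$ and $\lim_jS(u_j)\le S(u)$.
\end{lemma}

\begin{proof}
Approximate $u$ in $\vH^1$ by test functions and multiply them by $\zeta(r)$,
where $\zeta\in\Cc((R,\infty))$ equals $1$ on $J$. This defines $u_j$.
Changing $w$ away from $\operatorname{supp}\zeta$ we may assume
$0\le w\in\Cc((R,\infty))$. With $X=w\omega$ the difference
\[
S(u)-4\Re\langle Xu,H_0u\rangle
=2\Re\langle\dd(w(\kappa-b)u),\dd u\rangle+4\Re\langle w(D-b)u,(V-z)u\rangle
\]
is continuous in the $\vH^1$-norm. So it suffices to find a continuous
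quadratic form $\mathcal E$ on $\vH^1$ such that
\begin{equation}\label{eq:convex}
\mathcal E(f)\ge-4\Re\langle Xf,H_0f\rangle\ \text{ for }f\in\vD(H),
\text{ with equality for }f\in\Cc(M).
\end{equation}

The flow $y_t$ of $X$ exists for all $t\ge0$, since it is a time change of the
flow of $\omega$ with bounded non-negative speed. The tensor $\mathcal L_Xg$
is bounded, so the metrics $g_t=y_t^*g$ obey
$-Cg_t\le\partial_tg_t\le Cg_t$. Let $T_tf=f\circ y_t^{-1}$ on $y_t(M)$ and
$T_tf=0$ elsewhere. Then $T_t$ preserves $\Cc(M)$, and
\[
\|T_tf\|^2=\int|f|^2\,\dd\mathrm{vol}_{g_t},\quad
\|\dd T_tf\|^2=\int|\dd f|_{g_t}^2\,\dd\mathrm{vol}_{g_t}.
\]
Hence $T_t$ is bounded on $\vH$ and on $\vH^1$, uniformly in $t\in[0,1]$. By
dominated convergence the right derivative $\mathcal E(f)$ of
$\|\dd T_tf\|^2$ at $t=0$ exists and is a continuous form on $\vH^1$. The
formula $T_tf-f=-\int_0^tT_sXf\,\dd s$ for test functions shows, by density,
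that $t^{-1}(T_tf-f)\to-Xf$ in $\vH$ for all $f\in\vH^1$. Now for
$f\in\vD(H)$
\[
\|\dd T_tf\|^2-\|\dd f\|^2
=4\Re\langle T_tf-f,H_0f\rangle+\|\dd(T_tf-f)\|^2.
\]
The last term is non-negative, and it is $O(t^2)$ if $f\in\Cc(M)$. Dividing by
$t$ and letting $t\downarrow0$ we obtain \eqref{eq:convex}.
\end{proof}

\section{Rellich's theorem}\label{sec:rellich}

Fix $\delta=\frac14\min\{1,\sigma,\tau,\rho'\}$. For $K\ge1$ and
$\epsilon\ge0$ define the following functions of $r$:
\begin{equation}\label{eq:weight}
\Theta=\frac{r^\delta}{r^\delta+K^\delta},\quad
\mu=\epsilon\log\Bigl(1+\frac{K^2}{r^2}\Bigr),\quad
w=\Theta\exp\Bigl(2\int_1^r\mu(s)\,\dd s\Bigr).
\end{equation}
For fixed $K$ and $\epsilon$ both $\mu$ and $w$ are bounded. We have
\[
\theta:=\frac{\Theta'}{\Theta}=\frac{\delta}{r(1+(r/K)^\delta)},\quad
\mu'=-\frac{2\epsilon}{r(1+(r/K)^2)},
\]
and therefore
\begin{equation}\label{eq:theta}
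\tfrac12\delta r^{-1-\delta}\le\theta\le\delta r^{-1},\quad
|\mu'|\le4\epsilon\delta^{-1}\theta.
\end{equation}

\subsection{Commutator estimate}

\begin{proposition}\label{prop:carleman}
Let $I\subseteq(\lambda_0,\infty)$ be compact. There exist $\epsilon_0,C>0$
and $m_0\ge0$ such that
\begin{equation}\label{eq:carleman}
\int w\bigl(\theta|u|_1^2+h[u]\bigr)\le C\int w(1+\mu)\,|u|_1\,|(H-\lambda)u|
\end{equation}
for all $\lambda\in I$, $\epsilon\in[0,\epsilon_0]$, $K\ge1$ and all
$u\in\vD(H)$ vanishing on $B_{R_{m_0}}$.
\end{proposition}

\begin{proof}
All constants below are independent of $\lambda$, $\epsilon$, $K$ and of the
large number $R$. For $u\in\Cc(E_R)$ we apply Lemma~\ref{lem:identity} with
\[
z=\lambda,\quad b=-G\mu,\quad W=2(\lambda-q_1)+G\mu^2.
\]
Then $P=G\theta$ and $W-U=2q_2+G\mu'+\kappa\,\omega(G^{-1})$, and
\eqref{eq:identity} reads
\begin{align*}
Q={}&(\theta+4\mu)|v|^2+2h[u]-G\theta\ell[u]+G\theta W|u|^2\\
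&+G^{-2}(\omega G)|v|^2-4C_0r^{-1-\tau}|\dd u|^2
+\bigl(-2\omega q_1+\mu^2\omega G+2G^2\mu\mu'\bigr)|u|^2\\
&+2\Re\bigl\{\bar u\,\ell(\dd\kappa,\dd u)+(W-U)\bar vu\bigr\}
+2\mu\Re\bigl\{\bar u\,\ell(\dd G,\dd u)\bigr\}.
\end{align*}
Put $N=|v|^2+\ell[u]+(1+\mu^2)|u|^2$. Since $\omega u=v-(\kappa+G\mu)u$, we
have $|u|_1^2\le CN$.

For large $R$ we have $W\ge c(1+\mu^2)$ on $E_R$. Moreover
$2G\theta\ell\le h$ by \eqref{eq:h}, \eqref{eq:theta} and $4\delta\le\sigma$.
So the first line is at least $h[u]+c\theta N$. By \eqref{eq:dG} the very last
term is at least $-\frac12h[u]-Cr^{-1-\tau}N$. By Conditions~\ref{cond:2} and
\ref{cond:3} each of the other terms is at least
$-C(r^{-1-2\delta}+|\mu'|)N$. Hence \eqref{eq:theta} gives
\[
Q\ge\tfrac12h[u]+(c-CR^{-\delta}-C\epsilon)\theta N.
\]
Fixing $R$ large and $\epsilon_0$ small we conclude that
\begin{equation}\label{eq:lower}
S(u)\ge c\int w\bigl(\theta|u|_1^2+h[u]\bigr).
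\end{equation}

Choose $m_0$ with $R_{m_0}>R$, and let $u$ be as in the proposition. By
Lemma~\ref{lem:boundary} the bound \eqref{eq:lower} holds for $\chi_nu$. As
$w$ and $b$ are bounded, it follows for $u$ by letting $n\to\infty$. Finally
$|(D-b)u|\le C(1+\mu)|u|_1$, and \eqref{eq:carleman} follows.
\end{proof}

\subsection{Absence of $B_0^*$-eigenfunctions}

We use unique continuation in the following form: if
$\phi\in H^2_{\mathrm{loc}}(M)$ obeys $|\Delta\phi|\le C|\phi|$ and vanishes
on a non-empty open subset of the connected manifold $M$, then $\phi=0$. See
\cite{Ar} or \cite[Theorem 17.2.6]{Ho}. For $d=1$ this is uniqueness for
ordinary differential equations.

\begin{proof}[Proof of Theorem~\ref{thm:rellich}]
Take $I=\{\lambda\}$ and $\epsilon=\epsilon_0$ in
Proposition~\ref{prop:carleman}. Fix $m>m_0$ with
$\bar\chi_{m-1}\phi\in\mathcal N\cap B_0^*$, and write $R=R_m$. For $n>m$ the
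function $u=\chi_{m,n}\phi$ lies in $\vH^1$, and
$(H-\lambda)u=[H,\chi_n-\chi_m]\phi\in\vH$. Thus $u\in\vD(H)$, and by
\eqref{eq:carleman} and \eqref{eq:cut}
\[
\int_{2R<r<R_n}w\theta|\phi|^2
\le C\int w(1+\mu)\bigl(F_m+R_n^{-1}F_n\bigr)|\phi|_1^2.
\]
By \eqref{eq:energy}, applied to $\chi_{m,n+2}\phi$, the $B_0^*$-condition
implies $R_n^{-1}\|F_n|\phi|_1\|^2\to0$. We let $n\to\infty$ with $K$ fixed.
Since $w$ is bounded and increasing and $\mu$ is decreasing, we obtain
\[
\int_{r>2R}w\theta|\phi|^2\le C_\phi\,w(2R)\bigl(1+\mu(R)\bigr)
\]
with $C_\phi$ independent of $K$. For $3R<r<K$ we have $\theta\ge\delta/(2r)$
and $w\ge w(2R)\e^{2R\mu(3R)}$. Also $\mu(R)\le\mu(3R)+\epsilon\log9$.
Therefore
\[
\int_{3R<r<K}r^{-1}|\phi|^2\le C_\phi'\bigl(1+\mu(3R)\bigr)\e^{-2R\mu(3R)}.
\]
As $K\to\infty$ we have $\mu(3R)\to\infty$, and the right-hand side tends to
zero. Hence $\phi=0$ on $E_{3R}$. By elliptic regularity and unique
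continuation $\phi=0$ on $M$.
\end{proof}

\section{Besov bound}\label{sec:besov}

Let $\phi=R(z)\psi$ with $z=\lambda+\ii\Gamma\in I_+$ and $\psi\in B$. The
imaginary and real parts of
$\langle\phi,(H-z)\phi\rangle=\langle\phi,\psi\rangle$ give
$\Gamma\|\phi\|^2\le|\langle\phi,\psi\rangle|$ and
$\|\dd\phi\|^2\le2|\langle\phi,\psi\rangle|+C\|\phi\|^2$. Consequently
\begin{equation}\label{eq:gamma}
\Gamma\||\phi|_1\|^2\le C\|\phi\|_{B^*}\|\psi\|_B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
\textit{Step I.} We first reduce the theorem to a local bound. Apply
Proposition~\ref{prop:carleman} with $\epsilon=0$, so that $w=\Theta\le1$, to
$u=\bar\chi_m\phi$, where $m=m_0$. By \eqref{eq:cut}
\[
|(H-\lambda)u|\le|\psi|+\Gamma|\phi|+CF_m|\phi|_1.
\]
Outside $\Omega=B_{R_{m+1}}$ we have $u=\phi$. On $\Omega$ we have
$\Theta\le CK^{-\delta}$, while $\theta$ and $h$ are bounded. Using
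\eqref{eq:gamma} we thus obtain, for all $K\ge1$,
\begin{equation}\label{eq:apriori}
\int\Theta\bigl(\theta|\phi|_1^2+h[\phi]\bigr)
\le C\||\phi|_1\|_{B^*}\|\psi\|_B+CK^{-\delta}\int_\Omega|\phi|_1^2.
\end{equation}
For $K=R_\nu$ we have $\Theta\theta\ge cR_\nu^{-1}F_\nu$, and for $K=1$ we
have $\Theta\ge1/2$. Take the supremum over $\nu$, absorb the finite quantity
$\||\phi|_1\|_{B^*}$, and use \eqref{eq:energy} on $\Omega$. This yields
\begin{equation}\label{eq:reduced}
\||\phi|_1\|_{B^*}^2+\int h[\phi]\le C\|\psi\|_B^2+C\|\chi_{m+2}\phi\|^2.
\end{equation}
Since $H_0\phi=\psi+(z-V)\phi$, it remains to prove
$\|\chi_{m+2}\phi\|\le C\|\psi\|_B$.

\smallskip\noindent
\textit{Step II.} If this fails, there are $z_j=\lambda_j+\ii\Gamma_j\in I_+$
and $\phi_j=R(z_j)\psi_j$ with
\[
\|\chi_{m+2}\phi_j\|=1,\quad\|\psi_j\|_B\to0,\quad\lambda_j\to\lambda\in I.
\]
By \eqref{eq:reduced} the functions $|\phi_j|_1$ are bounded in $B^*$. After
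passing to a subsequence there is $\phi\in\mathcal N$ such that
$\chi_n\phi_j\to\chi_n\phi$ weakly in $\vH^1$ for each $n$. The spectral
theorem gives $\|(H-\lambda_j)\phi_j\|\le\|\psi_j\|\to0$, so that
$(H-\lambda)\phi=0$. From \eqref{eq:apriori} with $K=R_\nu$ we get
\[
R_\nu^{-1}\|F_\nu\phi\|^2\le\liminf_jR_\nu^{-1}\|F_\nu\phi_j\|^2
\le CR_\nu^{-\delta}.
\]
Hence $\phi\in B_0^*$, and $\phi=0$ by Theorem~\ref{thm:rellich}.

Let $J\subseteq\mathcal I$ be a compact interval containing $I$ in its
interior. Then $\|(1-P_H(J))f\|\le C\|(H-\lambda_j)f\|$ for $f\in\vD(H)$. For
$n\ge m+3$ it follows by \eqref{eq:cut} that
\begin{align*}
1=\|\chi_{m+2}\chi_n\phi_j\|
&\le\|\chi_{m+2}P_H(J)\chi_n\phi_j\|+C\|(H-\lambda_j)\chi_n\phi_j\|\\
&\le\|\chi_{m+2}P_H(J)\chi_n\phi_j\|+C\|\psi_j\|+CR_n^{-1/2}.
\end{align*}
The operator $\chi_{m+2}P_H(J)$ is compact and $\chi_n\phi_j\to0$ weakly.
Letting $j\to\infty$ we find $1\le CR_n^{-1/2}$, which is false for large $n$.
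\end{proof}

\section{Radiation condition}\label{sec:rad}

Assume Condition~\ref{cond:5}, fix a compact interval $I\subseteq\mathcal I$
and put $\gamma=\frac12\min\{\rho,\tau\}$. Unless otherwise indicated, all
bounds are uniform in $z=\lambda+\ii\Gamma\in I_+$. We now take $b=\ii a$, so
that $D-b=\ii(A-a)$.

\subsection{Commutator estimate}

\begin{lemma}\label{lem:phase}
Let $R\ge r_{\min I}$. On $E_R$ both $b$ and $\dd b$ are bounded, and
\begin{gather*}
\Re b\le Cr^{-1-\min\{\rho',\rho/2\}},\quad
q_{21}\Re b\le C(\Gamma+r^{-1})r^{-\rho},\\
|\ell\,\dd b|+|U+2q_{21}|\le Cr^{-1-\gamma}.
\end{gather*}
\end{lemma}

\begin{proof}
On $E_R$ we can write
\[
b=\ii G^{1/2}k+b_1;\quad k=\sqrt{2(z-q_1)},\quad
b_1=\tfrac12k^{-2}\omega q_{11}.
\]
Here $\Re k^2\ge\lambda-\lambda_0$. Hence $c\le|k|\le C$,
$0\le\Im k\le C\Gamma$ and $\Re k^{-2}>0$. The first two bounds follow from
\[
\Re b=-G^{1/2}\Im k+\tfrac12(\Re k^{-2})\,\omega q_{11},\quad
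\omega q_{11}=\omega q_1-\omega q_{12}.
\]
Next, $\dd k=-k^{-1}\dd q_1$ and
$|\dd q_1|^2+|\ell\,\dd q_1|\le Cr^{-1-\gamma}$. Therefore $b_1^2$ and
\[
\dd b_1=\tfrac12k^{-2}\dd(\omega q_{11})+k^{-4}(\omega q_{11})\,\dd q_1
\]
are $O(r^{-1-\gamma})$, and so is $\dd G$. Thus
\[
\dd b=-\ii G^{1/2}k^{-1}\dd q_1+O(r^{-1-\gamma}),\quad
b^2=-Gk^2+\ii G^{1/2}k^{-1}\omega q_{11}+O(r^{-1-\gamma}).
\]
The first relation gives the claims on $\dd b$ and $\ell\,\dd b$. Together
they give $\omega b+b^2=-Gk^2+O(r^{-1-\gamma})$. By \eqref{eq:PU} this means
$U=-2q_2+O(r^{-1-\gamma})$, and $q_{22}=O(r^{-1-\gamma})$.
\end{proof}

\begin{proposition}\label{prop:rad}
Let $0<\beta<\beta_c$. There exist $m\ge0$ and $C>0$ such that for all
$z\in I_+$, $n>m$ and $u\in\vD(H)$ supported in $\{R_m\le r\le R_n\}$
\begin{equation}\label{eq:rad}
\begin{split}
&\|r^{\beta-1/2}(A-a)u\|^2+\int r^{2\beta}h[u]\\
&\le C\Bigl(\|r^{\beta+1/2}(H-z)u\|^2+\||u|_1\|_{B^*}^2+\Gamma\|u\|^2\Bigr).
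\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $u\in\Cc(E_R)$ apply Lemma~\ref{lem:identity} with $w=r^{2\beta}$ and
$W=-2q_{21}$. Fix $\beta'\in(\beta,\sigma/2)$. If $R$ is large, then by
Lemma~\ref{lem:phase} the coefficient of $|v|^2$ in \eqref{eq:identity} is at
least $\beta r^{-1}$, and $P\le2\beta'Gr^{-1}$. So by \eqref{eq:h}
\[
2h_0[u]-P\ell[u]\ge(2-4\beta'/\sigma)h[u]-Cr^{-1-\tau}|\dd u|^2,
\]
where $2-4\beta'/\sigma>0$. Lemma~\ref{lem:phase} also shows that
$PW+\omega W\ge-C(\Gamma+r^{-1})r^{-\rho}$, and that the last term of
\eqref{eq:identity} is bounded in modulus by
\[
Cr^{-1-\gamma}|u|\bigl(\ell[u]^{1/2}+|v|\bigr)
\le Cr^{-1/2-\gamma}|u|\bigl(h[u]+r^{-1}|v|^2\bigr)^{1/2}.
\]
Altogether
\[
Q\ge c\bigl(r^{-1}|v|^2+h[u]\bigr)-Cr^{-1-2\gamma}|u|_1^2
-C\Gamma r^{-\rho}|u|^2.
\]
Multiply by $r^{2\beta}$ and integrate. Since $\beta<\gamma\le\rho/2$, we
obtain by \eqref{eq:incl}
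\[
S(u)\ge c\|r^{\beta-1/2}v\|^2+c\int r^{2\beta}h[u]
-C\||u|_1\|_{B^*}^2-C\Gamma\|u\|^2.
\]
Choose $m$ with $R_m>R$. By Lemma~\ref{lem:boundary} this inequality extends
to the functions $u$ of the proposition. Now \eqref{eq:rad} follows from
$S(u)\le4\|r^{\beta-1/2}v\|\,\|r^{\beta+1/2}(H-z)u\|$.
\end{proof}

\subsection{Application}

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
The case $\beta=0$ is contained in Theorem~\ref{thm:besov}, because
$|(A-a)\phi|\le C|\phi|_1$. Let $0<\beta<\beta_c$. By \eqref{eq:incl} it
suffices to show
\begin{equation}\label{eq:sharp}
\|r^{\beta-1/2}(A-a)\phi\|^2+\int r^{2\beta}h[\phi]
\le C\|r^{\beta+1/2}\psi\|^2.
\end{equation}
For fixed $z$ the operator $R(z)\colon\vH\to\vH^1$ is bounded. So by density
and Fatou's lemma we may assume $\psi\in\Cc(M)$. For large $n$ we then have
$\bar\chi_n\phi=-R(z)[H,\chi_n]\phi$, and \eqref{eq:cut} gives
\[
\|F_{n+1}|\phi|_1\|\le C_zR_n^{-1}\|F_n|\phi|_1\|.
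\]
Hence, for fixed $z$, the numbers $\|F_n|\phi|_1\|$ decay faster than any
power of $R_n$.

Apply \eqref{eq:rad} to $u=\chi_{m,n}\phi$, for which
$|(H-z)u|\le|\psi|+C(F_m+F_n)|\phi|_1$, and let $n\to\infty$. The
contribution from $F_n$ disappears. On $B_{R_{m+1}}$ the integrands on the
left of \eqref{eq:sharp} are at most $C|\phi|_1^2$. Therefore the left-hand
side of \eqref{eq:sharp} is bounded by
\[
C\bigl(\|r^{\beta+1/2}\psi\|^2+\||\phi|_1\|_{B^*}^2+\Gamma\|\phi\|^2\bigr).
\]
By Theorem~\ref{thm:besov} and \eqref{eq:gamma} the last two terms are at most
$C\|\psi\|_B^2$, and $\|\psi\|_B\le C\|r^{\beta+1/2}\psi\|$ by
\eqref{eq:incl}. This proves \eqref{eq:sharp}.
\end{proof}

\end{document}
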